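\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\trunc}{\textsc{OnlineTruncation}}
\DeclareMathOperator{\Tr}{Tr}

\title{Stochastic Convex Optimization at the Sub-Gaussian Rate\\ under Heavy Tails and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a convex function from $T$ stochastic gradients whose noise is only assumed to have finite covariance $\Sigma$. With Gaussian noise, the error at confidence $1-\delta$ has a noise term of order $\sqrt{(\Tr\Sigma+\|\Sigma\|\log(1/\delta))/T}$. The bounds known for heavy tails, which rely on gradient clipping, multiply $\log(1/\delta)$ by a quantity that grows with the dimension. We give a single-pass, polynomial-time algorithm that attains the Gaussian noise term for Lipschitz, strongly convex and smooth objectives. It also tolerates adversarially replaced gradients and noise of infinite variance. For Lipschitz objectives we prove lower bounds that match every term of the guarantee, apart from a logarithmic factor in one lower-order term. The algorithm is an online form of the recursive truncation along principal components that Lai, Rao and Vempala introduced for agnostic mean estimation.
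\end{abstract}

\section{Introduction}

Stochastic gradient descent is the basic method for minimizing an expected loss. It reads each sample once, and its error does not depend explicitly on the dimension. Suppose that the objective is convex and $G$-Lipschitz on a domain of radius $D$, and that the gradient noise is Gaussian with covariance $\Sigma$. Write $\tau^2=\Tr\Sigma$ and $\sigma^2=\|\Sigma\|$. After $T$ steps the error is, with probability $1-\delta$,
\begin{equation}\label{eq:gauss}
O\left(D\cdot\frac{G+\tau+\sigma\sqrt{\log(1/\delta)}}{\sqrt T}\right).
\end{equation}
The price of confidence is set by the noise in one direction, $\sigma$, which can be smaller than $\tau$ by the square root of the dimension.

This guarantee depends on light tails. A single large gradient can undo all earlier progress, and under a second moment assumption such gradients occur with probability far above $\delta$. For the estimation of a mean, the difficulty has been overcome. Lugosi and Mendelson \cite{LM19} showed that the Gaussian rate is attainable whenever the covariance exists, and Hopkins \cite{Hop20} attained it in polynomial time. We ask the same question for optimization.

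\paragraph{Problem 1 [Sub-Gaussian optimization]} \emph{Given $T$ stochastic gradients of a convex function, with noise of finite covariance and possibly a few arbitrary answers, find a point whose error obeys \eqref{eq:gauss}.}

\medskip
A long line of work obtains a logarithmic dependence on $1/\delta$ by clipping gradients or by combining independent runs \cite{NNTJ19,GDG20,DDXZ21,NNEN23}. In those bounds the logarithm multiplies the total noise $\tau^2$. The closest work to ours is that of Das, Nagaraj, Pal, Suggala and Varshney \cite{DNP24}. Setting aside terms that involve $G$ and iterated logarithms, they showed that clipped gradient descent has noise term
\[
\sqrt{\frac{\tau^2+\tau\sigma\log(1/\delta)}{T}}.
\]
Liu \cite{Liu25} refined this analysis and extended it to noise with only a $p$-th moment, $1<p\le2$. His confidence term is $\sigma^{1/p}\tau^{1-1/p}(\log(1/\delta)/T)^{1-1/p}$. These are the best bounds we know of. For isotropic noise in $\R^d$ with $p=2$ and $\log(1/\delta)=d$, they exceed the Gaussian noise term by a factor $d^{1/4}$.

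Another approach is to feed a batch of gradients to a high-dimensional robust estimator at every step \cite{PSBR20,DKK19}. Each batch must then be large enough to estimate a gradient on its own, and this cost is multiplied by the number of steps. Gao, Lowy, Zhou and Wright \cite{GLZW25} obtain the optimal dependence on the fraction of outliers. Their adversary is stronger than ours, but they query each sampled function repeatedly and their sample size depends on $d$. In online learning, van Erven, Sachs, Koolen and Kot{\l}owski \cite{ESKK21} discard gradients according to their norm, so their cost per outlier also depends on the full norm of a typical gradient.

In this paper we solve Problem 1. The answer is \eqref{eq:gauss} plus one further term, $DG\log(1/\delta)/T$, which is negligible when $\log(1/\delta)\le\sqrt T$. We show that this term is necessary up to a logarithmic factor. To our knowledge, the Gaussian noise term was not previously known to be attainable for nonsmooth objectives, even with unlimited computation.

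\paragraph{Model.}
Let $f$ be convex on a closed convex set $X\subseteq\R^d$, with minimizer $x^*$, and let $x_0\in X$ be given. In round $t=1,\dots,T$ the algorithm queries a point. The oracle draws $h_t+\xi_t$, where $h_t$ is a subgradient at that point and is determined by the past. No function values are revealed.
\begin{description}
\item[Heavy tails] For some $p\in(1,2]$ and $0<\sigma\le\tau$, conditionally on the past,
\begin{equation}\label{eq:noise}
\E\,\xi_t=0,\qquad \E\|\xi_t\|^p\le\tau^p,\qquad \E|\ip{\xi_t}{v}|^p\le\sigma^p\ \text{ for all unit vectors } v.
\end{equation}
\item[Outliers] In at most $m$ rounds an adversary replaces the draw by any vector. It knows the past and the current draw, but not future draws. The algorithm receives the resulting vector $g_t$.
\end{description}
The algorithm knows the parameters of the problem. We write
\[
r=\tau^2/\sigma^2,\qquad k=\lceil\log(10/\delta)\rceil,\qquad \kappa=m+k,
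\]
so $r$ is the effective dimension of the noise. All hidden constants are absolute. Running times count real arithmetic operations, with eigendecompositions, projections and scalar root finding treated as exact.

\subsection{Main results}

Every upper bound below holds with probability at least $1-\delta$.

\begin{theorem}[Lipschitz objectives]\label{thm:lip}
Suppose that $X$ lies in the ball of radius $D$ about $x_0$ and that the subgradients $h_t$ always have norm at most $G$. There is a single-pass, polynomial-time algorithm whose output satisfies $f(\hat x)-f(x^*)=O(D\mathcal E)$, where
\[
\mathcal E=\frac{G+\tau}{\sqrt T}+\sigma\left(\frac{r+\kappa}{T}\right)^{1-1/p}+\frac{G\kappa}{T}.
\]
In particular, for $p=2$,
\[
f(\hat x)-f(x^*)=O\left(D\cdot\frac{G+\tau+\sigma\sqrt{m+\log(10/\delta)}}{\sqrt T}+\frac{DG\kappa}{T}\right).
\]
\end{theorem}

For $m=0$ and $p=2$ this is \eqref{eq:gauss} whenever $k\le\sqrt T$ or $G\le\sigma\sqrt{T/k}$. The second condition holds for $k\le T$ if $\sigma^2$ bounds the uncentered second moment of the gradient in every direction. For general $p$, the confidence term improves on \cite{Liu25} by the factor $(\tau/\sigma)^{1-1/p}$. An $\epsilon$ fraction of outliers costs $D(\sigma\epsilon^{1-1/p}+G\epsilon)$, which does not involve $\tau$ or $d$.

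\begin{remark}
For $p=2$ the algorithm stores $O(\kappa)$ vectors and uses $O(d\kappa^2+\kappa^3)$ operations per round, besides one projection onto $X$ and one scalar equation. For $p<2$, replace $\kappa$ by $\kappa+r$. Clipping needs only $O(d)$ memory, so our better rate comes with a larger state.
\end{remark}

\begin{corollary}[Strongly convex objectives]\label{cor:sc}
If $f$ is in addition $\mu$-strongly convex, error $O(\mathcal E^2/\mu)$ is attainable. For $p=2$ this is
$O\big((G^2+\tau^2+\sigma^2\kappa)/(\mu T)+G^2\kappa^2/(\mu T^2)\big)$.
\end{corollary}

The method is compatible with acceleration.

\begin{theorem}[Smooth objectives]\label{thm:smooth}
Suppose that $X=\R^d$, that $\nabla f$ is $L$-Lipschitz and that $\|x_0-x^*\|\le D$. For every integer $K\ge\kappa$ there is a single-pass, polynomial-time algorithm with
\[
f(\hat x)-f(x^*)=O\left(\frac{LD^2K^2}{T^2}+D\Big(\sigma+\frac{\tau}{\sqrt K}\Big)\Big(\frac KT\Big)^{1-1/p}\right).
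\]
For $p=2$ and $K=\kappa$ this is $O\big(LD^2\kappa^2/T^2+D(\tau+\sigma\sqrt\kappa)/\sqrt T\big)$.
\end{theorem}

Finally, the terms of Theorem~\ref{thm:lip} are necessary.

\begin{observation}[Lower Bounds]\label{obs:lower}
Let $\delta\le1/10$ and $r,\kappa\le T$, and let $\Lambda$ be any of
\[
\sigma\left(\frac{r+\kappa}{T}\right)^{1-1/p},\qquad \frac{Gm}{T},\qquad \frac{G\log(1/\delta)}{T\log(2+G/\sigma)}.
\]
In the setting of Theorem~\ref{thm:lip}, in large enough dimension, every algorithm has an instance on which its error is $\Omega(D\min\{G,\Lambda\})$ with probability greater than $\delta$.
\end{observation}

The first quantity is at least $\tau/\sqrt T$, and the term $G/\sqrt T$ is needed even without noise \cite{NY83,WS17}. Error $DG$ is trivially attainable. So in this range Theorem~\ref{thm:lip} gives the minimax rate, except for the factor $\log(2+G/\sigma)$ in the term $G\log(1/\delta)/T$. The third bound also shows that \eqref{eq:gauss} itself is false under heavy tails when the confidence is very high and the noise is small.

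\section{Main Ideas}\label{sec:ideas}

This section is informal until the proof of Corollary~\ref{cor:sc}. Take $p=2$ and $D=1$, and suppose for now that $G$ is negligible.

The noise enters the analysis of gradient descent mainly through $\sum_t\ip{\xi_t}{x_t-x^*}$. As in Byzantine gradient descent \cite{AAL18}, we split $x_t-x^*$ into the known vector $x_t-x_0$ and the fixed, unknown vector $v=x^*-x_0$. The known part can be protected by a one-dimensional test. For the unknown part, fix a threshold $\theta\ge\sigma\sqrt{T/\kappa}$. With probability $1-\delta$, only $O(\kappa)$ answers exceed $\theta$ along $v$, and the others add up to $O(\kappa\theta)$. Everything depends on limiting the damage from these $O(\kappa)$ answers without knowing $v$.

Clipping at radius $c$ lets them do damage $\kappa c$, and it introduces a bias of up to $\sigma\tau/c$ per round. The best choice of $c$ leaves an average error of $\sqrt{\sigma\tau\kappa/T}$. This explains the form of the earlier bounds.

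Lai, Rao and Vempala \cite{LRV16} met the same obstacle in agnostic mean estimation, and we use their way around it. A few points can shift a sum only in a direction where the second moment is large. Truncation to a ball bounds the \emph{trace} of the second moment matrix, so the bottom principal components are harmless, and there the data can be used as they are. The top components span a space of half the dimension. In that space good points are shorter, so one can truncate again with half the squared radius, and recurse. The related filter of \cite{DKK16} is known to give sub-Gaussian estimates of a mean \cite{DKP20,HLZ20}.

These procedures see all the data before removing any of it, and the online estimator of \cite{KDXL24} sees the reports of many sources in each round. We see one vector per round, and an accepted gradient changes all later queries. The principal components therefore move while we are using them. Moreover, each level of the recursion in \cite{LRV16} adds to the error, which would cost us a logarithmic factor.

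We handle both problems by running all levels at once. Let $A$ be the sum of $gg^T/\theta^2$ over accepted gradients, and let $u=\Theta(\kappa)$ be a barrier above its eigenvalues. We accept $g$ only if $g^T(uI-A)^{-1}g\le\theta^2/2$, and we maintain
\[
\Phi=\Tr\big((uI-A)^{-1}-u^{-1}I\big)\le1/4 .
\]
To see the recursion, let $V_\gamma$ be the span of the eigenvectors whose eigenvalue is within $\gamma\le u/2$ of the barrier. Each of them contributes at least $1/(2\gamma)$ to $\Phi$. Hence $\dim V_\gamma\le\gamma/2$, and the projection of an accepted gradient onto $V_\gamma$ has squared length at most $\theta^2\gamma/2$. Halving $\gamma$ halves both the dimension bound and the squared radius, just as in \cite{LRV16}. Because the gaps $\gamma$ form a geometric series, no logarithm is lost.

The potential $\Phi$ is a version of the upper barrier of Batson, Spielman and Srivastava \cite{BSS12}. Barriers have been moved in response to random vectors in \cite{SV13}, and online in \cite{CMP16}. Here a fresh gradient moves the barrier by $O(\kappa/T)$ in expectation, so $u$ stays $O(\kappa)$. By Cauchy--Schwarz, any $O(\kappa)$ accepted gradients then have a sum of norm $O(\kappa\theta)$, which is what we need. The trace bound also allows us to store only the top $O(\kappa)$ principal components, by the shrinking step of Liberty \cite{Lib13}.

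When $G$ is not negligible, the true gradients would themselves fill up $A$. We therefore subtract from $g$ the vector of norm at most $G$ that makes it look most harmless, and test only the residual. The true gradient is one candidate, so the residual passes the test at least as easily as the unobserved noise would. This step is the source of the term $G\kappa/T$.

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:sc}.}
We use rest, as in \cite{HK14}, of the algorithm in Theorem~\ref{thm:lip}. Let $J=\lfloor\log_2T\rfloor$. For $i=J,\dots,1$, run that algorithm from the previous output for $\lfloor T/2^i\rfloor$ rounds with failure probability $\delta/2^i$. The number of rounds is at least $T/2^{i+1}$, and $\kappa$ grows to at most $2^i\kappa$. So on a domain of radius $\rho$ this run has error at most $C4^i\rho\,\mathcal E$, for an absolute constant $C$.

We show that the error before run $i$ is at most $\Delta_i=c\,16^i\mathcal E^2/\mu$, where $c=\max\{4,512C^2\}$. For $i=J$ this holds because every point has error at most $2G^2/\mu$ and $\mathcal E^2\ge G^2/T$. Given the bound for $i$, strong convexity places $x^*$ within $\rho_i=\sqrt{2\Delta_i/\mu}$ of the starting point. We restrict run $i$ to the intersection of $X$ with this ball. Its error is at most $C\sqrt{2c}\,16^i\mathcal E^2/\mu\le\Delta_{i-1}$. The final error is at most $\Delta_0$. \qed

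\subsection{Lower Bounds: Observation~\ref{obs:lower}}

Let $X$ be the ball of radius $D$ about the origin in $\R^n$.

For the first bound we use linear functions. Choose $\varsigma\in\{\pm1\}^n$ uniformly, and let $q\le1/n$. The oracle returns $M\varsigma_ie_i$ with probability $q$ for each $i\le n$, and otherwise returns $0$. Thus $f(x)=Mq\ip{\varsigma}{x}$. The $p$-th moment of an answer is at most $qM^pn^{1-p/2}$ along any unit vector, and its norm has $p$-th moment $nqM^p$. Centering at most doubles $L^p$ norms. So if $n\le r$, condition \eqref{eq:noise} holds for all $M\le\frac\sigma2(qn^{1-p/2})^{-1/p}$. We can therefore arrange that the gradient has norm
\[
\Delta=Mq\sqrt n=\min\{G,\tfrac\sigma2(nq)^{1-1/p}\}.
\]

Call a coordinate hidden if the algorithm sees no nonzero answer in it. Given the transcript, the hidden signs are uniform. If at least $n/4$ coordinates are hidden, then with conditional probability at least $1/2$ we have $\ip{\varsigma}{\hat x}\ge-D\sqrt{3n/4}$, and the error is at least $(1-\sqrt3/2)D\Delta$. There are three choices of parameters.
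\begin{itemize}
\item Take $n=\lfloor r\rfloor$ and $q=1/(2T)$. The expected number of nonzero answers is $n/2$, so at least $n/4$ coordinates are hidden with probability at least $1/3$.
\item Take $n=1$ and $q=\log(1/\delta)/(4T)$. The coordinate is hidden with probability $(1-q)^T\ge\sqrt\delta$.
\item Take $n=1$ and $q=m/(2T)$, and let the adversary erase the first $m$ nonzero answers. The coordinate is hidden with probability at least $1/2$.
\end{itemize}
Each probability exceeds $2\delta$. The best of the three choices gives the first bound.

For the other two bounds, let $n\ge4$ and define
\[
\ell_i(x)=G\Big(x_i-\frac1n\sum_{l}x_l\Big),\qquad f_j(x)=\max_{i\ne j}\ell_i(x).
\]
Each $f_j$ is $G$-Lipschitz, and $f_j(De_j)=-GD/n$. Let $I(x)$ be the first index maximizing $\ell_i(x)$ over all $i$. Since $\sum_i\ell_i=0$, for every $j\ne I(x)$ we have $f_j(x)\ge0$, and $\nabla\ell_{I(x)}$ is a subgradient of $f_j$ at $x$.

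Run the algorithm against the reference oracle that always returns $\nabla\ell_{I(x)}$. Average over $j$ and apply Markov's inequality. For some $j$, with probability at least $1/2$, at most $4T/n$ queries have $I(x)=j$, and also $I(\hat x)\ne j$. On this event $\hat x$ has error at least $GD/n$ for $f_j$. The reference oracle is a correct noiseless oracle for $f_j$ except at the queries with $I(x)=j$. If $m\ge1$ and $n=\lceil4T/m\rceil$, the adversary can supply all of those answers. This proves the second bound.

Heavy-tailed noise can supply them too. At a point with $I(x)=j$, let $h$ be a subgradient of $f_j$ of norm at most $G$. Return $\nabla\ell_j$ with probability $q=\frac12(\sigma/(2G+\sigma))^p$, and otherwise return $h-\frac q{1-q}(\nabla\ell_j-h)$. This answer has mean $h$, and $\E\|\xi\|^p\le2q(2G)^p\le\sigma^p$. Take $n=\lceil8T\log(1/q)/\log(1/\delta)\rceil\ge4$. The run follows the reference run and has error at least $GD/n$ with probability at least $\frac12q^{4T/n}\ge\frac12\sqrt\delta>\delta$. This proves the third bound. \qed

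\subsection{Algorithms}

Given an integer $K\ge\kappa$, we set
\begin{equation}\label{eq:theta}
N=13K,\qquad \theta=\Big(\sigma+\frac\tau{\sqrt K}\Big)\Big(\frac TK\Big)^{1/p}.
\end{equation}

\subsubsection{Outlier Removal}

In each round this routine receives a vector $g$ and a direction $z$ with $\|z\|\le1$. It accepts or rejects $g$, and the decision is final.

\begin{framed}
\noindent\textbf{Algorithm 1:} $\trunc(K,\theta,G)$\\
State: initially $A=0\in\R^{d\times d}$, $u=12N$, $S=0$.\\
Input in each round: $g,z\in\R^d$.
\begin{enumerate}
\item Let $R=(uI-A)^{-1}$, \ $Z=\Tr(R^2-u^{-2}I)+\frac1{8N}$, \ and $H=R+R^2/Z+zz^T$.
\item Let $a$ minimize $(g-a)^TH(g-a)$ subject to $\|a\|\le G$. Define the \emph{residual} $b=g-a$ and the \emph{score} $s=b^THb/\theta^2$.
\item If $s>1/2$ or $S+s>N$, \textbf{reject} and leave the state unchanged.
\item Otherwise \textbf{accept}, and update the state:
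\begin{enumerate}
\item Set $S\leftarrow S+s$, \ $u\leftarrow u+6s$, \ $A\leftarrow A+bb^T/\theta^2$.
\item Let $\lambda$ be the $(N+1)$st largest eigenvalue of $A$, or $0$ if $d\le N$. Replace each eigenvalue $\lambda_i$ of $A$ by $\max\{\lambda_i-\lambda,0\}$.
\end{enumerate}
\end{enumerate}
\end{framed}

Between rounds $A$ has rank at most $N$. So $H$ is a multiple of the identity plus a matrix of rank at most $N+1$, and both can be stored and diagonalized in factored form. In the eigenbasis of $H$, Step 2 reduces to a monotone equation for one Lagrange multiplier.

\subsubsection{Main Algorithm}

We run projected gradient descent and skip the rejected rounds. Let $\Pi_X$ denote Euclidean projection onto $X$.

\begin{framed}
\noindent\textbf{Algorithm 2:} \textsc{TruncatedDescent}$(K)$
\begin{enumerate}
\item Start $\trunc(K,\theta,G)$. Set $x_1=x_0$ and $\eta=D/(G\sqrt T+K\theta)$.
\item For $t=1,\dots,T$: query $x_t$, and pass $g_t$ and $z_t=(x_t-x_0)/D$ to \trunc. If it accepts, set $x_{t+1}=\Pi_X(x_t-\eta g_t)$. Otherwise set $x_{t+1}=x_t$.
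\item \textbf{Return} the average of $x_t$ over the accepted rounds ($x_0$ if there are none).
\end{enumerate}
\end{framed}

\subsubsection{Acceleration for Smooth Objectives}

Here we filter the weighted gradients of Lan's accelerated method \cite{Lan12}. Let $\mathcal B$ be the ball of radius $D$ about $x_0$, and let $W_j=j(j+1)/2$. For a large absolute constant $C_1$, put
\[
B=C_1(K^2LD^2+DTK\theta),\qquad \Gamma=7\sqrt{LB},\qquad \eta=D^2/B .
\]

\begin{framed}
\noindent\textbf{Algorithm 3:} \textsc{AcceleratedTruncatedDescent}$(K)$
\begin{enumerate}
\item Start $\trunc(K,T\theta,\Gamma)$. Set $\bar x_0=w_0=x_0$ and $j=1$.
\item Repeat $T$ times:
\begin{enumerate}
\item Query $y_j=(W_{j-1}\bar x_{j-1}+jw_{j-1})/W_j$, and let $g$ be the answer.
\item Pass $jg$ and $(w_{j-1}-x_0)/D$ to \trunc.
\item If it accepts, set $w_j=\Pi_{\mathcal B}(w_{j-1}-\eta jg)$ and $\bar x_j=(W_{j-1}\bar x_{j-1}+jw_j)/W_j$, and increase $j$ by one.
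\end{enumerate}
\item \textbf{Return} $\bar x_{j-1}$.
\end{enumerate}
\end{framed}

\section{Lipschitz Objectives: Theorem~\ref{thm:lip}}

Both descent algorithms rest on the following guarantee for \trunc, in which convexity plays no role.

\begin{theorem}\label{thm:filter}
Run $\trunc(K,\theta,G)$ for $T$ rounds, with $K\ge\kappa$ and $\theta$ as in \eqref{eq:theta}. Suppose that $h_t$ and $z_t$ are determined by the past, that $\xi_t$ satisfies \eqref{eq:noise}, and that $g_t=h_t+\xi_t$ in all but $m$ rounds. Fix $v$ in advance, with $\|v\|\le1$. There is an absolute constant $C_0\ge1$ such that the following holds with probability at least $1-\delta$.

For every $t\le T$ such that $\|h_i\|\le G$ for all $i\le t$, the set $\Acc$ of accepted rounds up to time $t$ satisfies
\begin{enumerate}
\item[(a)] $|\Acc|\ge t-26K$,
\item[(b)] $\big|\sum_{i\in\Acc}\ip{g_i-h_i}{z_i-v}\big|\le C_0(K\theta+\kappa G)$,
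\item[(c)] $\sum_{i\in\Acc}\|g_i-h_i\|^2\le C_0(K^2\theta^2+KG^2)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lip}}

If $\kappa>T/52$, then $x_0$ already has error at most $GD=O(D\mathcal E)$. Otherwise run Algorithm 2 with an integer $K\in[\kappa,T/52]$, and apply Theorem~\ref{thm:filter} with $v=(x^*-x_0)/D$ and $t=T$. By (a), $|\Acc|\ge T/2$.

In an accepted round, the projection step gives
\[
\ip{g_t}{x_t-x^*}\le\frac{\|x_t-x^*\|^2-\|x_{t+1}-x^*\|^2}{2\eta}+\frac\eta2\|g_t\|^2 .
\]
The iterate does not move in a rejected round, so these terms telescope. Since $x_t-x^*=D(z_t-v)$, convexity yields
\[
\sum_{t\in\Acc}\big(f(x_t)-f(x^*)\big)\le\frac{D^2}{2\eta}+\frac\eta2\sum_{t\in\Acc}\|g_t\|^2-D\sum_{t\in\Acc}\ip{g_t-h_t}{z_t-v}.
\]
By (c), $\sum_{t\in\Acc}\|g_t\|^2=O(TG^2+K^2\theta^2)$. Using (b), the value of $\eta$ and Jensen's inequality, we obtain
\[
f(\hat x)-f(x^*)=O\left(D\left[\frac G{\sqrt T}+\frac{G\kappa}T+\Big(\sigma+\frac\tau{\sqrt K}\Big)\Big(\frac KT\Big)^{1-1/p}\right]\right).
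\]
For $p=2$, take $K=\kappa$. For $p<2$, take $K=\min\{\lceil r\rceil+\kappa,\lfloor T/52\rfloor\}$. Then either $\tau/\sqrt K\le\sigma$ or $K\ge T/104$, and in both cases the bracket is $O(\mathcal E)$. \qed

\subsection{Proof of Theorem~\ref{thm:filter}}

We need three lemmas, whose proofs follow the deduction of the theorem. Subscripts indicate the round in which a quantity of Algorithm 1 is computed. Write $Q_t(y)=y^TH_ty/\theta^2$, and let $\Phi(u,A)=\Tr((uI-A)^{-1}-u^{-1}I)$.

The first lemma is deterministic. It says that the accepted residuals are small in every direction.

\begin{lemma}\label{lem:barrier}
For any input sequence, at the start of every round we have $0\preceq A\prec uI$, $12N\le u\le18N$ and $\Phi(u,A)\le1/4$. The residuals accepted up to any time satisfy
\[
\sum_i\|b_i\|^2\le18N^2\theta^2,\qquad \sum_ib_ib_i^T\preceq36N\theta^2I,\qquad \sum_i\ip{b_i}{z_i}^2\le N\theta^2 .
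\]
\end{lemma}

The second says that fresh noise has a small score, whatever the state is.

\begin{lemma}\label{lem:score}
Conditionally on the past, $\E\min\{Q_t(\xi_t),1\}\le6K/T$.
\end{lemma}

The third collects the concentration bounds. They concern the draws $\xi_t$ of all rounds, including those that the adversary replaces.

\begin{lemma}\label{lem:conc}
With probability at least $1-\delta$,
\begin{equation}\label{eq:c1}
\sum_{t\le T}\min\{Q_t(\xi_t),1\}\le12K+k,\qquad \sum_{t\le T}\min\{\|\xi_t\|,2G\}^2\le2K^2\theta^2+12KG^2,
\end{equation}
and each of the two sequences $Y_t=\ip{\xi_t}{z_t}$ and $Y_t=\ip{\xi_t}{v}$ satisfies
\begin{gather}
\max_{t\le T}\Big|\sum_{i\le t}Y_i\one\{|Y_i|\le\theta\}\Big|\le3K\theta,\label{eq:c2}\\
\#\{t:|Y_t|>\theta\}\le3K,\qquad \sum_{t\le T}\min\{|Y_t|,2G\}\one\{|Y_t|>\theta\}\le2K\theta+2kG.\label{eq:c3}
\end{gather}
\end{lemma}

Assume the event of Lemma~\ref{lem:conc}, and fix $t$ as in the theorem. Call a round \emph{clean} if $g_i=h_i+\xi_i$.

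For (a), note that in a clean round $i\le t$ the vector $a=h_i$ is feasible in Step 2, so $s_i\le Q_i(\xi_i)$. By \eqref{eq:c1},
\[
\sum_{i\le t}\min\{s_i,1\}\le12K+k+m\le N .
\]
Hence the condition $S+s>N$ never rejects a round with $s\le1/2$. Every rejected round has score above $1/2$, so there are at most $2N=26K$ of them.

For the other parts we use the decomposition
\begin{equation}\label{eq:split}
g_i-h_i=b_i+(a_i-h_i),\qquad \|a_i-h_i\|\le2G .
\end{equation}
It gives $\|g_i-h_i\|\le2G+\|b_i\|$ in every round, and therefore $\|g_i-h_i\|\le\min\{\|\xi_i\|,2G\}+\|b_i\|$ in a clean round. Squaring and summing, \eqref{eq:c1} and Lemma~\ref{lem:barrier} give
\[
\sum_{i\in\Acc}\|g_i-h_i\|^2\le2\big(2K^2\theta^2+12KG^2+4mG^2\big)+36N^2\theta^2 .
\]
This is (c).

For (b), let $\nu_i$ be either $z_i$ for all $i$, or $v$ for all $i$, and put $Y_i=\ip{\xi_i}{\nu_i}$. Split $\Acc$ into the set $\mathcal T$ of clean rounds with $|Y_i|\le\theta$ and the remaining set $\mathcal O$.

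The sum of $Y_i$ over $\mathcal T$ is obtained from the sum in \eqref{eq:c2} by deleting the rounds that are rejected or not clean. There are at most $26K+m$ of these, and each term has size at most $\theta$. Thus
\[
\Big|\sum_{i\in\mathcal T}\ip{g_i-h_i}{\nu_i}\Big|\le30K\theta .
\]
By \eqref{eq:c3}, $|\mathcal O|\le3K+m\le4K$. By \eqref{eq:split}, every round has $|\ip{g_i-h_i}{\nu_i}|\le2G+|\ip{b_i}{\nu_i}|$. In a clean round the left side equals $|Y_i|$, so $2G$ may be replaced by $\min\{|Y_i|,2G\}$. Now \eqref{eq:c3}, Cauchy--Schwarz and Lemma~\ref{lem:barrier} give
\begin{align*}
\sum_{i\in\mathcal O}|\ip{g_i-h_i}{\nu_i}|
&\le2K\theta+2kG+2mG+\Big(|\mathcal O|\sum_{i\in\Acc}\ip{b_i}{\nu_i}^2\Big)^{1/2}\\
&\le2K\theta+2\kappa G+\sqrt{4K\cdot36N}\,\theta\ \le\ 46K\theta+2\kappa G .
\end{align*}
Adding the bounds for the two choices of $\nu_i$ proves (b). \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:barrier}.}
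Step 3 ensures $S\le N$, and $u=12N+6S$, so $12N\le u\le18N$. We show by induction that $0\preceq A\prec uI$ and $\Phi(u,A)\le S/(4N)$. Both hold initially.

Consider an accepted round. Let $y=b/\theta$ and $\beta=6s\le3$, and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$. Every term of $\Phi$ is nonnegative, so
\[
\frac1{u-\lambda_i}\le\Phi(u,A)+\frac1u\le\frac14+\frac1{12}=\frac13 .
\]
Therefore $u-\lambda_i\ge\beta$ for all $i$.

First we raise the barrier. Let $\psi(x)=1/x-1/(x+\beta)$. For $x>0$ with $x\ge\beta$,
\[
-\psi'(x)=\frac{\beta(2x+\beta)}{x^2(x+\beta)^2}\ge\frac{3\beta}{4x^3},
\]
because $(2x+\beta)/(x+\beta)^2$ decreases in $\beta$. Integrating from $u-\lambda_i$ to $u$ and summing over $i$,
\begin{equation}\label{eq:raise}
\Phi(u,A)-\Phi(u+\beta,A)=\sum_i\big(\psi(u-\lambda_i)-\psi(u)\big)\ge\frac{3\beta}8\Tr(R^2-u^{-2}I)\ge2s\Big(Z-\frac1{8N}\Big).
\end{equation}

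Next we add $yy^T$. The matrix $R'=((u+\beta)I-A)^{-1}$ commutes with $R$ and satisfies $0\prec R'\preceq R$. The definition of the score gives $y^TR'y\le s\le1/2$ and $y^TR'^2y\le y^TR^2y\le sZ$. The first inequality implies $A+yy^T\prec(u+\beta)I$. By the Sherman--Morrison formula,
\[
\Phi(u+\beta,A+yy^T)=\Phi(u+\beta,A)+\frac{y^TR'^2y}{1-y^TR'y}\le\Phi(u+\beta,A)+2sZ .
\]
With \eqref{eq:raise}, this shows that Step 4(a) increases the potential by at most $s/(4N)$. Step 4(b) only lowers eigenvalues and keeps them nonnegative. This completes the induction.

It remains to bound the residuals. Since $H\succeq zz^T$ and $H\succeq I/u$, each accepted round has $\ip bz^2\le s\theta^2$ and $\|b\|^2\le18Ns\theta^2$. The accepted scores sum to at most $N$, which gives the first and third bounds.

In particular, the total trace ever added to $A$ is at most $18N^2$. An application of Step 4(b) with value $\lambda$ removes trace at least $N\lambda$, so these values sum to at most $18N$. That step also lowers $A$ by at most $\lambda I$ in the positive semidefinite order. Hence
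\[
\theta^{-2}\sum_ib_ib_i^T\preceq A+18N\,I\preceq36N\,I. \qquad\qed
\]

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:score}.}
The matrix $H=H_t$ is determined by the past. Write $H=\alpha I+H'$, where
\[
\alpha=\frac1u+\frac1{u^2Z},\qquad H'=(R-u^{-1}I)+\frac{R^2-u^{-2}I}Z+zz^T\succeq0 .
\]
By Lemma~\ref{lem:barrier} and $Z\ge1/(8N)$, we have $\alpha\le\frac1{12N}+\frac1{18N}\le\frac1K$ and $\Tr H'\le\frac14+1+1\le3$.

Let $\zeta$ be an independent centered Gaussian vector with covariance $H'$. For fixed $\xi$ we have $\E_\zeta|\ip\zeta\xi|^p\ge(\E_\zeta|\ip\zeta\xi|)^p\ge\frac2\pi(\xi^TH'\xi)^{p/2}$. Taking the expectation over $\xi_t$ first and using \eqref{eq:noise},
\[
\E(\xi_t^TH'\xi_t)^{p/2}\le\frac\pi2\,\sigma^p\,\E\|\zeta\|^p\le\frac\pi2\,\sigma^p(\Tr H')^{p/2}\le5\sigma^p .
\]
The choice of $\theta$ in \eqref{eq:theta} gives
\begin{equation}\label{eq:small}
\frac{\sigma^p}{\theta^p}\le\frac KT,\qquad \frac{\tau^p}{K^{p/2}\theta^p}\le\frac KT .
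\end{equation}
Since $\min\{x,1\}\le x^{p/2}$ and $x\mapsto x^{p/2}$ is subadditive,
\[
\E\min\{Q_t(\xi_t),1\}\le\frac{\tau^p}{K^{p/2}\theta^p}+\frac{5\sigma^p}{\theta^p}\le\frac{6K}T. \qquad\qed
\]

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:conc}.}
Let $U_t\in[0,1]$ be adapted, with conditional means at most $M/T$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(\sum_tU_t)\le e^{2M}$. Hence
\begin{equation}\label{eq:chernoff}
\Pr\Big(\sum_tU_t>2M+k\Big)\le e^{-k}\le\delta/10 .
\end{equation}
The first bound in \eqref{eq:c1} follows from this and Lemma~\ref{lem:score}.

For the second, take $U_t=\min\{\|\xi_t\|/(2G),1\}^2\le(\|\xi_t\|/(2G))^p$ and $M=T\tau^p/(2G)^p$. By \eqref{eq:small} and the weighted arithmetic--geometric mean inequality,
\[
4G^2M\le(2G)^{2-p}K^{1+p/2}\theta^p=(K^2\theta^2)^{p/2}(4KG^2)^{1-p/2}\le K^2\theta^2+4KG^2 .
\]
Now apply \eqref{eq:chernoff} and use $k\le K$.

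For either sequence $Y_t$, conditionally on the past, $\E Y_t=0$ and $\E|Y_t|^p\le\sigma^p$. So by \eqref{eq:small},
\[
\Pr(|Y_t|>\theta)\le\frac KT,\qquad \E|Y_t|\one\{|Y_t|>\theta\}\le\frac{K\theta}T,\qquad \E Y_t^2\one\{|Y_t|\le\theta\}\le\frac{K\theta^2}T .
\]
The bounds \eqref{eq:c3} follow from \eqref{eq:chernoff}, applied to $\one\{|Y_t|>\theta\}$ and to $\min\{|Y_t|/(2G),1\}\one\{|Y_t|>\theta\}$.

Finally, let $V_t=Y_t\one\{|Y_t|\le\theta\}/\theta$. Conditionally on the past, $|\E V_t|\le K/T$ and $\E V_t^2\le K/T$. Since $e^x\le1+x+x^2$ on $[-1,1]$, the process $\exp(\pm\sum_{i\le t}V_i-2Kt/T)$ is a supermartingale for either sign. By Ville's maximal inequality, each of the two ever exceeds $e^k$ with probability at most $\delta/10$. This gives \eqref{eq:c2}.

We have used ten events in all, each of which fails with probability at most $\delta/10$. \qed

\section{Smooth Objectives: Theorem~\ref{thm:smooth}}

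If $K>T/52$, return $x_0$, whose error is at most $LD^2/2$. Otherwise run Algorithm 3.

In each round the index $j\le T$ is determined by the past. So the vector passed to \trunc\ has mean $j\nabla f(y_j)$ before any replacement, and its noise satisfies \eqref{eq:noise} with $T\sigma$ and $T\tau$. Thus Theorem~\ref{thm:filter} applies with threshold $T\theta$, with $\Gamma$ in place of $G$, and with $v=(x^*-x_0)/D$. Assume that its conclusion holds. We must still verify that the means have norm at most $\Gamma$, and we do so by induction along with the error bound.

Let $\hat g_j$ be the $j$-th accepted answer, and let $e_j=j(\hat g_j-\nabla f(y_j))$. The next lemma is the standard estimate from \cite{Lan12}.

\begin{lemma}\label{lem:acc}
If $\eta\le1/(4L)$, then for every $j$,
\[
W_j\big(f(\bar x_j)-f(x^*)\big)\le\frac{D^2}{2\eta}+\eta\sum_{i\le j}\|e_i\|^2-\sum_{i\le j}\ip{e_i}{w_{i-1}-x^*}.
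\]
\end{lemma}

Our step size meets this condition when $C_1\ge4$. We claim that for every $j$ reached by the algorithm,
\begin{equation}\label{eq:ind}
W_j\big(f(\bar x_j)-f(x^*)\big)\le B .
\end{equation}
This is trivial for $j=0$. Suppose that it holds for all indices below $j$.

We first bound $j\|\nabla f(y_j)\|$. For $j=1$ we have $y_1=x_0$ and $\|\nabla f(x_0)\|\le LD\le\Gamma$. For $j\ge2$, smoothness gives $\|\nabla f(x)\|^2\le2L(f(x)-f(x^*))$, and so
\[
j\|\nabla f(\bar x_{j-1})\|\le j\sqrt{2LB/W_{j-1}}\le\sqrt{8LB}.
\]
Both $\bar x_{j-1}$ and $w_{j-1}$ lie in $\mathcal B$, so $\|y_j-\bar x_{j-1}\|\le2Dj/W_j\le4D/j$. Since $B\ge LD^2$,
\[
j\|\nabla f(y_j)\|\le\sqrt{8LB}+4LD\le\Gamma .
\]
The same bound holds for all smaller indices. It therefore holds in every round up to and including the $j$-th acceptance, or up to round $T$ if that acceptance never occurs.

If it does occur, we may use parts (b) and (c) of Theorem~\ref{thm:filter} in Lemma~\ref{lem:acc}. With $F=TK\theta$, this gives
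\begin{align*}
W_j\big(f(\bar x_j)-f(x^*)\big)
&\le\frac B2+C_0\frac{D^2}B(F^2+K\Gamma^2)+C_0D(F+K\Gamma)\\
&=\frac B2+C_0\Big(\frac{D^2F^2}B+49KLD^2+DF+7KD\sqrt{LB}\Big)\\
&\le\frac B2+\frac{58C_0}{\sqrt{C_1}}\,B .
\end{align*}
The last step uses $DF\le B/C_1$ and $K^2LD^2\le B/C_1$. Taking $C_1=(116C_0)^2$ proves \eqref{eq:ind}.

The means thus have norm at most $\Gamma$ in all $T$ rounds. By part (a), at least $T/2$ rounds are accepted, so the final weight $W_j$ is at least $T^2/8$. The error of the output is at most
\[
\frac{8B}{T^2}=O\Big(\frac{LD^2K^2}{T^2}+\frac{DK\theta}T\Big),
\]
which is the stated bound. \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:acc}.}
Write $h=\nabla f(y_j)$ and $\Delta=w_j-w_{j-1}$. We have $\bar x_j-y_j=j\Delta/W_j$ and $j^2\le2W_j$. Smoothness, followed by convexity, gives
\begin{align*}
W_jf(\bar x_j)&\le W_{j-1}\big(f(y_j)+\ip h{\bar x_{j-1}-y_j}\big)+j\big(f(y_j)+\ip h{w_j-y_j}\big)+L\|\Delta\|^2\\
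&\le W_{j-1}f(\bar x_{j-1})+jf(x^*)+j\ip h{w_j-x^*}+L\|\Delta\|^2 .
\end{align*}
Since $x^*\in\mathcal B$, the projection step gives
\[
j\ip{\hat g_j}{w_j-x^*}\le\frac{\|w_{j-1}-x^*\|^2-\|w_j-x^*\|^2-\|\Delta\|^2}{2\eta}.
\]
Substitute $jh=j\hat g_j-e_j$, and use
\[
-\ip{e_j}{\Delta}+\Big(L-\frac1{2\eta}\Big)\|\Delta\|^2\le-\ip{e_j}\Delta-\frac{\|\Delta\|^2}{4\eta}\le\eta\|e_j\|^2 .
\]
It follows that $W_j(f(\bar x_j)-f(x^*))$ exceeds $W_{j-1}(f(\bar x_{j-1})-f(x^*))$ by at most
\[
\frac{\|w_{j-1}-x^*\|^2-\|w_j-x^*\|^2}{2\eta}+\eta\|e_j\|^2-\ip{e_j}{w_{j-1}-x^*}.
\]
Summing over the steps proves the lemma. \qed

\section*{Open Questions}

For Lipschitz objectives with $r,\kappa\le T$, the only gap between our bounds is the factor $\log(2+G/\sigma)$ in the term $DG\log(1/\delta)/T$. For smooth objectives we do not know whether the factor $\kappa^2$ in the deterministic term is needed. Our algorithm keeps $O(\kappa)$ principal components when $p=2$, and it would be interesting to decide whether the same rate is possible with $O(d)$ memory. Other questions are to adapt to unknown $\sigma$ and $\tau$, and to handle an adversary that sees future draws.

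\end{document}
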